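\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}

\title{\bf A Sum Rule and Sharp Lifetime Bounds for\\ $R$-parity Violating Decays of Bino Neutralino LSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $R$-parity violating (RPV) decays of a Bino LSP in the $B-L$ MSSM, so far studied by statistical scans, are solved analytically at tree level. The Bino--neutrino mixing is shown to obey a sum rule whose only model dependence is one $R$-parity conserving constant $\kappa$, which is computed exactly. It tends to one for a light Bino, satisfies $|\kappa|\geq\sin^2\theta_W$ for a pure Bino LSP when a certain determinant is positive, and vanishes only on an explicit surface. The smallest total width compatible with the neutrino masses is found in closed form for any neutralino LSP. The Bino decay length is therefore bounded above, and the bound is attained. It is $0.21\,{\rm mm}/|\kappa|$ at 300~GeV and $5.0\,{\rm m}/|\kappa|$ at 50~GeV for a normal hierarchy, and 5.7 times shorter for an inverted one. The allowed combinations of decay length and lepton family fractions are determined completely; together they fix the Majorana phase up to a fourfold ambiguity. For $\kappa\simeq1$, a Bino heavier than about 44~keV cannot be the dark matter. Two conclusions of the earlier statistical analysis are revised: the Higgs channel approaches one quarter of the width of a heavy Bino, and $W^\pm$ exchange dominates $Z^0$ exchange for a light one.
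\end{abstract}

\section{Introduction}

The $B-L$ MSSM adds three right-handed neutrino multiplets and a gauged $U(1)_{B-L}$ to the MSSM \cite{BFS,OPS}. A right-handed sneutrino VEV breaks both $B-L$ and $R$-parity. The resulting RPV parameters $\epsilon_i$ and $v_{L_i}$ give Majorana masses to two neutrinos and also cause the lightest supersymmetric particle (LSP) to decay. This connection was developed for neutralinos in \cite{FS}, for squarks in \cite{MOPS}, and for general charginos and neutralinos in \cite{DOP}. The predicted electroweakino decays continue to be searched for by ATLAS \cite{ATLAS}.

Dumitru, Herwig and Ovrut \cite{DHO} found the Bino to be the most common LSP of the theory. They computed its decay lengths and branching ratios on 42,039 randomly generated spectra, both above and below the $W^\pm$ mass. Most heavy Binos decayed promptly and most light ones did not. They also suggested that a very light Bino might be the dark matter. A scan, however, cannot decide which of its features are required by the theory. In particular, it does not tell us whether the neutrino masses force the Bino to decay at all, since five other heavy fermions take part in the seesaw.

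In this paper we answer that question. Let $m$ be the signed Bino mass and let $\hat\theta_{a},\hat\theta_b$ be its mixings with the two massive neutrinos, of masses $m_a<m_b$. We show that
\begin{equation}
m\left(\frac{\hat\theta_a^2}{m_a}+\frac{\hat\theta_b^2}{m_b}\right)=-\kappa\ ,
\label{intro}
\end{equation}
where $\kappa$ is {\it independent of all RPV parameters}, and that there is no other constraint. We also show that the smallest possible total width is $m_ah_1+m_bh_2$, where $h_{1,2}$ are obtained from an explicit $2\times2$ matrix.

In Section 2 we reduce the neutrino mass constraint to a $2\times2$ matrix equation. In Section 3 we prove the sum rule, evaluate $\kappa$ and find the minimal width. Sections 4 and 5 apply these results to decays through on-shell and off-shell bosons respectively, and Section 6 contains our conclusions. The seesaw matrix is computed in Appendix A and the decay vertices in Appendix B.

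Three statements should be made about the scope and context of this work.
\begin{enumerate}
\item As in \cite{DHO}, we work at tree level and to leading order in the RPV parameters. The gaugino masses and $\mu$ are real, and the Yukawa couplings of the two light right-handed neutrinos are neglected. The Bino decays through $W^\pm$, $Z^0$ and $h^0$. Exchange of, and mixing with, the heavy scalars and the $Z_R$ boson are neglected, as are the masses of the final fermions. Within this setting, Results 1--3 hold to all orders in neutralino mixing. Formulas said to hold for a {\it pure Bino} also drop corrections of order $v^2/M_{\rm soft}^2$ and $M^2_{R,BL}/M_{Z_R}^2$.

\item No prior distribution and no scan is used. We allow all small complex $\epsilon_i$, $v_{L_i}$ that reproduce the neutrino data. Every number quoted as a result is an evaluation of a displayed formula.

\item The closest earlier work is \cite{FS,MOPS}, where the neutrino constraints are solved in terms of one free parameter, which is then scanned. For explicit bilinear RPV, decay lengths and their correlation with neutrino data have been studied numerically in, for example, \cite{APRY,deCampos}; a recent Markov chain study of a Wino LSP is \cite{CM}. The analogy between a light Bino and a heavy neutral lepton is used in \cite{Dreiner}. Our method builds on the complex orthogonal parametrization of Casas and Ibarra \cite{CI}. In the type-I seesaw, that parametrization bounds the mixing of each heavy state in terms of the lightest neutrino mass \cite{FHY,Drewes}. With exactly two heavy states it gives \eqref{intro} with $\kappa=1$. With three or more heavy states and a massless neutrino it gives no bound at all \cite{Drewes}, and that is the situation here. To our knowledge, the sum rule for the $B-L$ MSSM, the evaluation of $\kappa$, and the minimal width formula are new.
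\end{enumerate}

\section{Physically Acceptable RPV Parameters}

Let $\psi=(\tilde W_R,\tilde W^0,\tilde H_d,\tilde H_u,\tilde B',N)$ with $N=\nu_3^c$, and define
\begin{equation}
z=\tfrac12(g_2\tilde W^0-g_R\tilde W_R)\ ,\qquad y=\tfrac12(g_{BL}\tilde B'-g_R\tilde W_R)\ .
\end{equation}
The neutral fermion mass terms of \cite{DOP,MOPS} are $-\mathcal L=Q+{\rm h.c.}$, where
\begin{align}
Q&=\tfrac12\psi^T\cM\psi+(z-y)\,v_L^*\!\cdot\nu+\Big(\tilde H_u+\frac{v_u}{v_R}N\Big)\epsilon\cdot\nu\ ,\label{Q0}\\
\tfrac12\psi^T\cM\psi&=\tfrac12\big[M_R\tilde W_R^2+M_2(\tilde W^0)^2+M_{BL}\tilde B'^2\big]+z(v_d\tilde H_d-v_u\tilde H_u)-\mu\tilde H_u\tilde H_d+v_R\,yN\ .\nonumber
\end{align}
Here $\cM$ is the real $6\times6$ neutralino mass matrix, $v^2=v_u^2+v_d^2=(246.2~{\rm GeV})^2$, and $\tan\beta=v_u/v_d$. The complex vectors $\epsilon$ and $v_L$ are independent, because $v_L$ depends on the free soft couplings $a_{\nu i3}$.

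We perform the usual rotation of doublets, $\tilde H_d\to\tilde H_d+\epsilon\cdot\nu/\mu$ and $\nu\to\nu-\epsilon^*\tilde H_d/\mu$. It is unitary to first order and leaves the weak currents unchanged. It gives
\begin{equation}
Q=\tfrac12\psi^T\cM\psi+(z-y)\,\lambda\cdot\nu+(\rho\,y+v_RN)\,\eta\cdot\nu\ ,
\label{Q1}
\end{equation}
with
\begin{equation}
\lambda=v_L^*+\frac{v_d}{\mu}\epsilon\ ,\qquad \eta=\frac{v_u}{v_R^2}\epsilon\ ,\qquad \rho=\frac{v_R^2}{\mu\tan\beta}\ .
\end{equation}
Let $X=(\lambda,\eta)$, a $3\times2$ matrix. Let $T=(T_1,T_2)$ be the real $6\times2$ matrix defined by $T_1\cdot\psi=z-y$ and $T_2\cdot\psi=\rho y+v_RN$. The Dirac mass matrix is then $TX^T$. We assume $\cM$ is invertible, so that
\begin{equation}
m_\nu=-XKX^T\ ,\qquad K=T^T\cM^{-1}T\ .
\label{seesaw}
\end{equation}
All RPV parameters reside in $X$, and none in $K$.

To write $K$ explicitly, define
\begin{gather}
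k=\frac{4M_2}{g_2^2}\ ,\quad p=\frac{4M_{BL}}{g_{BL}^2}\ ,\quad q=\frac{4M_R}{g_R^2}\ ,\quad \sigma=\frac{2v_uv_d}{\mu}\ ,\\
S=k+p+q\ ,\qquad D=k(p+q)-\sigma S\ ,\qquad Y=\sigma S-kq\ .
\end{gather}
We take $S\neq0$ in explicit formulas. Appendix A shows that
\begin{equation}
K=\frac1D\begin{pmatrix}S&Y\\ Y&2\rho D+p\sigma(k+q)-kpq\end{pmatrix},\qquad
\det K=\frac{2S}{D}(\rho-\rho_\infty)\ ,
\label{K}
\end{equation}
where
\begin{equation}
\rho_\infty=\frac{q(k+p)}{2S}-\frac\sigma2\ .
\end{equation}

By \eqref{seesaw}, one neutrino is massless. The other two must be massive, so $\det K\neq0$ and $X$ has rank two. Let $U_0,U_a,U_b$ be the columns of the PMNS matrix belonging to the masses $0<m_a<m_b$, with $U^Tm_\nu U$ diagonal. Since $X$ and $m_\nu$ have the same column space, $U_0^TX=0$. Thus $X=(U_a,U_b)^*\hat X$ for a $2\times2$ matrix $\hat X$. With $\fm=\diag(m_a,m_b)$, the neutrino data are reproduced if and only if $\hat XK\hat X^T=-\fm$. Equivalently,
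\begin{equation}
\hat X^T\fm^{-1}\hat X=-K^{-1}\ .
\label{master}
\end{equation}
Solutions always exist, because all nondegenerate complex symmetric forms of a given dimension are equivalent.

For numerical values we use $\Delta m^2_{21}=7.5\times10^{-5}~{\rm eV}^2$ and $m_b=50$~meV. This gives
\begin{equation}
m_a=8.66~{\rm meV}\quad\text{(normal, NH)}\ ,\qquad m_a=49.2~{\rm meV}\quad\text{(inverted, IH)}\ .
\end{equation}
We also take $s_W^2=\sin^2\theta_W=0.23$ and $(M_W,M_Z,M_h)=(80.4,\,91.2,\,125)$~GeV.

\section{The Bino Neutralino}

\subsection{The sum rule}

Let $n$ be a real unit eigenvector of $\cM$ with eigenvalue $m$. We denote the corresponding fermion by $\chi$ and its mass by $M=|m|$. Its mixing with the three neutrino families is
\begin{equation}
\theta=\frac{Xt}{m}\ ,\qquad t=T^Tn\ .
\end{equation}
We write $\hat\theta=(U_a^T\theta,U_b^T\theta)^T=\hat Xt/m$, and define
\begin{equation}
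\kappa=\frac{t^TK^{-1}t}{m}\ .
\label{kappadef}
\end{equation}

\begin{result}
Let $t\neq0$. As the RPV parameters range over all values that reproduce the neutrino data, $\hat\theta$ ranges over exactly the nonzero solutions of \eqref{intro}. In particular,
\begin{equation}
M\|\theta\|^2\geq|\kappa|\,m_a\ .
\label{floor}
\end{equation}
For $\kappa\ne0$, equality holds precisely when $\hat\theta_b=0$.
\end{result}

\begin{proof}
Contracting \eqref{master} with $t$ on both sides gives \eqref{intro}. Also $\hat\theta\neq0$, since $\hat X$ is invertible.

Conversely, let $\hat\theta\neq0$ solve \eqref{intro}, and let $\hat X_0$ be any solution of \eqref{master}. The nonzero vectors $\hat\theta$ and $\hat X_0t/m$ have the same square under the bilinear form $\fm^{-1}$. By Witt's theorem, an isometry $O$ of this form maps the second to the first. Then $O\hat X_0$ solves \eqref{master} and produces $\hat\theta$.

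Finally, $|\kappa|/M\leq|\hat\theta_a|^2/m_a+|\hat\theta_b|^2/m_b\leq\|\theta\|^2/m_a$. Both steps are equalities when $\hat\theta_b=0$, and the second is strict otherwise.
\end{proof}

The spectral decomposition of $\cM$ gives
\begin{equation}
K=\sum_{j=1}^6\frac{t^{(j)}t^{(j)T}}{m^{(j)}}\ .
\label{spectral}
\end{equation}
The six values of $\kappa$ therefore add up to $\tr(K^{-1}K)=2$. One may think of $\kappa$ as the signed share of the two neutrino masses that is due to $\chi$.

\subsection{The value of $\kappa$}

\begin{result}
For $t_1\neq0$,
\begin{equation}
\kappa=\kappa_0\left(1+\frac{w}{\rho-\rho_\infty}\right),\qquad
\kappa_0=\frac{D\,t_1^2}{mS}\ ,\qquad w=\frac{(St_2-Yt_1)^2}{2SD\,t_1^2}\ .
\label{kappa}
\end{equation}
Furthermore:
\begin{enumerate}
\item[(a)] If $\det K>0$, then $|\kappa|\geq|\kappa_0|$. For either sign of $\det K$, one has $|\kappa|\geq|\kappa_0|/2$ unless $\rho_\infty-\rho$ lies between $2w/3$ and $2w$.
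\item[(b)] If $\chi$ is the lightest neutralino, then $|\kappa_0|\geq4t_1^2/(g_2^2+g_{BL}^2)$.
\item[(c)] Let $m\to0$, with the other five eigenvalues, $t_1$ and $\rho-\rho_\infty$ bounded away from zero and all parameters bounded. Then $\kappa=1+O(m)$.
\end{enumerate}
\end{result}

\begin{proof}
Completing the square,
\begin{equation}
t^TK^{-1}t=\frac{t_1^2}{K_{11}}\left[1+\frac{(K_{11}t_2-K_{12}t_1)^2}{t_1^2\det K}\right].
\end{equation}
Inserting \eqref{K} gives \eqref{kappa}. The bracket is at least one when $\det K>0$. Its modulus is below $1/2$ only when $1/2<w/(\rho_\infty-\rho)<3/2$. This proves (a).

For (b), note that $\kappa_0=t_1^2/(mK_{11})$. By \eqref{spectral}, $|K_{11}|\leq\|T_1\|^2/M$, and $\|T_1\|^2=(g_2^2+g_{BL}^2)/4$.

For (c), write $K=tt^T/m+K'$, where $K'$ is bounded by \eqref{spectral}. The rank-one determinant identity gives $\det K'=(1-\kappa)\det K$. Also $\det K=2K_{11}(\rho-\rho_\infty)$. Hence
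\begin{equation}
1-\kappa=\frac{m\det K'}{2\,(t_1^2+mK'_{11})(\rho-\rho_\infty)}\ ,
\end{equation}
which is $O(m)$.
\end{proof}

Part (c) states that a light Bino behaves like one of only two heavy seesaw states, whatever the rest of the spectrum may be.

Let us now specialize to a pure Bino, $\tilde B=\sin\theta_R\tilde W_R+\cos\theta_R\tilde B'$, where $\tan\theta_R=g_{BL}/g_R$. Here $g'=g_R\sin\theta_R$, $\sigma\to0$, $p+q=4m/g'^2$ and $t_1=-g'/2$. The $N$ and $\tilde W_R$ rows of the eigenvalue equation read
\begin{equation}
v_R\,y(n)=m\,n_N\ ,\qquad v_R\,n_N=\frac{2g'(M_R-m)}{g_R^2}\ ,
\end{equation}
where $y(n)$ is the linear form $y$ evaluated on $n$. It follows that
\begin{equation}
t_2=\frac{g'}2\,\tilde q\ ,\qquad \tilde q=\frac{4(M_R-m)}{g_R^2}\left(1+\frac{m}{\mu\tan\beta}\right),
\end{equation}
and \eqref{kappa} gives
\begin{equation}
\kappa_0=\frac{1}{1+(m/M_2)\cot^2\theta_W}\ ,\qquad w=\frac{g'^2(S\tilde q-kq)^2}{8kS\,m}\ .
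\label{pure}
\end{equation}
A Bino LSP has $M\leq|M_2|$. Therefore $|\kappa_0|\geq s_W^2$, and
\begin{equation}
|\kappa|\geq s_W^2\quad\text{for every pure Bino LSP with }\det K>0\ .
\label{sw}
\end{equation}
Moreover, $S\tilde q-kq=(p+q)\tilde q+k(\tilde q-q)$ is proportional to $m$. The exceptional interval in (a) thus shrinks linearly with the Bino mass.

The condition in \eqref{sw} cannot be dropped, since $\kappa$ vanishes on the surface $\rho=\rho_\infty-w$. For example, if $M_R=M_{BL}=m$, then $\tilde q=0$ and
\begin{equation}
\kappa=\kappa_0\,\frac{b-1}{b-1-\kappa_0\tan^2\theta_R}\ ,\qquad b=\frac{2M_{Z_R}^2}{m\mu\tan\beta}\ ,
\end{equation}
where $M_{Z_R}^2=(g_R^2+g_{BL}^2)v_R^2/4$. This vanishes at $M_{Z_R}=6$~TeV, $m=0.6$~TeV, $\mu=4$~TeV and $\tan\beta=30$. At such a point $K_{22}=0$ and $\theta\propto\lambda$. One can then decrease $\lambda$ and increase $\eta$ while keeping $m_\nu$ fixed. A heavy Bino can therefore be much longer lived near this surface than elsewhere. We have not checked whether this particular point is reached by the renormalization group flow of \cite{DHO}.

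\subsection{The minimal total width}

Beyond the pure Bino limit, the couplings to $V=W,Z,h$ involve three slightly different vectors $\theta^V=Xt_V/m$. The real two-component vectors $t_V$ are given exactly by \eqref{tZ}, \eqref{tW} and \eqref{th}. For a Bino they reduce to $t$ at leading order. Summed over lepton families, the total width of any neutralino takes the form
\begin{equation}
\Gamma=\tr(XHX^\dagger)\ .
\label{GammaH}
\end{equation}
Here $H$ is real, symmetric, positive semidefinite and independent of the RPV parameters. It can be read off from \eqref{onshell} or \eqref{offshell} below.

\begin{result}
Let $h_1\geq h_2$ be the moduli of the eigenvalues of $HK^{-1}$. For all RPV parameters that reproduce the neutrino data,
\begin{equation}
\Gamma\geq m_ah_1+m_bh_2\ .
\label{Gmin}
\end{equation}
If $h_1>0$, this value is attained, and so is every larger one.
\end{result}

\begin{proof}
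First let $H$ be positive definite. Choose a real matrix $Z$ with $H=ZZ^T$ and $G=Z^TK^{-1}Z=\diag(\pm h_1,\pm h_2)$. Put $\Theta=\hat XZ$, with singular values $s_1\geq s_2$. Then $\Gamma=s_1^2+s_2^2$, and \eqref{master} is equivalent to either of
\begin{equation}
\Theta^T\fm^{-1}\Theta=-G\ ,\qquad \Theta G^{-1}\Theta^T=-\fm\ .
\end{equation}
Set $A=m_ah_1$ and $B=m_bh_2$. Taking the operator norm of the first equation gives $s_1^2\geq A$. The second gives $s_1^2\geq B$. Taking determinants gives $s_1^2s_2^2=AB$. Hence
\begin{equation}
\Gamma-A-B=\frac{(s_1^2-A)(s_1^2-B)}{s_1^2}\geq0\ .
\end{equation}
The matrices $\Theta=\fm^{1/2}O(-G)^{1/2}$ solve the constraint for every complex rotation $O$. Equality holds at $O=1$. As the rotation angle moves out along the imaginary axis, $\Gamma$ varies continuously and is unbounded.

If $H$ has rank one, write $H=uu^T$. Then $h_1=|u^TK^{-1}u|$ and $h_2=0$, and the claim follows from the proof of Result 1 with $t/m$ replaced by $u$.
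\end{proof}

This result applies equally to Wino and Higgsino neutralino LSPs. For a pure Bino it reduces to \eqref{floor}. On the surface $\kappa=0$, the minimal width is instead set by the small differences among the $t_V$. There the effects we have neglected must also be kept for a quantitative answer. The very large widths allowed by Result 3 are, of course, limited by the requirement that the RPV parameters remain small.

The bound is stable against corrections to $m_\nu$. Suppose loops add a matrix of operator norm at most $\delta<m_a$. By Weyl's inequality, the two nonzero singular values of the tree-level matrix are then at least $m_a-\delta$ and $m_b-\delta$. Thus \eqref{floor} and \eqref{Gmin} hold with these replacements. We do not compute $\delta$ here.

\section{Bino LSP Decays with On-Shell $W^\pm$, $Z^0$, $h^0$ Bosons}

\subsection{Branching ratios of the decay channels}

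The vertices of Appendix B have the same form as those of a heavy Majorana neutrino, whose two-body widths are standard \cite{Atre}. Summing over families and charges,
\begin{equation}
\Gamma=\frac{M^3}{16\pi v^2}\Big(2\phi_W\|\theta^W\|^2+\phi_Z\|\theta^Z\|^2+\phi_h\|\theta^h\|^2\Big)\ .
\label{onshell}
\end{equation}
Here $x_V=M_V^2/M^2$, $\phi_{W,Z}=(1-x_{W,Z})^2(1+2x_{W,Z})$ and $\phi_h=(1-x_h)^2$. A closed channel is omitted. For a pure Bino the three vectors coincide, so
\begin{equation}
{\rm Br}(W\ell):{\rm Br}(Z\nu):{\rm Br}(h\nu)=2\phi_W:\phi_Z:\phi_h\ .
\label{ratio}
\end{equation}
These ratios depend only on the Bino mass. They are listed in Table \ref{tab1}.

Equation \eqref{ratio} is the pattern expected from Goldstone boson equivalence. It disagrees with \cite{DHO}, where the median Higgs fraction is close to zero at all masses. In that work $h^0$ is taken to be a combination of $H_u^0$ and $H_d^0$ alone. However, the light Higgs boson points along the full doublet VEV, and so has sneutrino components $v_{L_i}/v$. Their contribution to the vertex is of first order in the RPV parameters and cannot be dropped.

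\subsection{Decay length}

Let $L=c\tau$ and $\Phi=2\phi_W+\phi_Z+\phi_h$. Combining \eqref{floor} with \eqref{onshell} gives the sharp bound
\begin{equation}
L\leq L_{\max}=\frac{16\pi v^2\,\hbar c}{|\kappa|\,m_aM^2\,\Phi}
=\frac{1}{|\kappa|\,\Phi}\left(\frac{100~{\rm GeV}}{M}\right)^2\times
\begin{cases}6.94~{\rm mm}&\text{NH}\\ 1.22~{\rm mm}&\text{IH}\ .\end{cases}
\label{Lon}
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{c|ccc|cc}
\hline
$M$ (GeV)&Br$(W\ell)$&Br$(Z\nu)$&Br$(h\nu)$&$|\kappa|L_{\max}$, NH (mm)&$|\kappa|L_{\max}$, IH (mm)\\ \hline
150&0.67&0.29&0.04&1.3&0.23\\
200&0.60&0.28&0.12&0.56&0.098\\
300&0.54&0.27&0.19&0.21&0.037\\
600&0.51&0.26&0.23&0.049&0.0087\\ \hline
\end{tabular}
\caption{Branching ratios and maximal decay lengths of a pure Bino, from \eqref{ratio} and \eqref{Lon}.}
\label{tab1}
\end{table}

Following \cite{DHO}, we call a decay prompt if $L<1$~mm. The function $M^2\Phi$ is increasing. It follows from \eqref{sw} that, when $\det K>0$, {\it every} pure Bino LSP decays promptly if
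\begin{equation}
M\geq290~{\rm GeV}\quad\text{(NH)}\ ,\qquad M\geq150~{\rm GeV}\quad\text{(IH)}\ .
\end{equation}
For either sign of $\det K$, the same is true above 400~GeV (NH) and 190~GeV (IH), provided $\rho$ lies outside the interval of Result 2(a).

\subsection{Lepton family production}

For a pure Bino, the fraction of $W^\pm\ell^\mp$ decays into family $i$ is $B_i=|\theta_i|^2/\|\theta\|^2$. Make the Majorana phase explicit by writing $U_a=u_a$ and $U_b=e^{i\alpha/2}u_b$. Every vector with $U_0^T\theta=0$ can be written as
\begin{equation}
\theta=\|\theta\|\,e^{i\varphi}\Big(\sqrt P\,u_a^*+\sqrt{1-P}\,e^{i\omega}u_b^*\Big)\ ,\qquad 0\leq P\leq1\ .
\end{equation}
The phase of \eqref{intro} fixes $\varphi$, and its modulus fixes $\|\theta\|$. Since $L\propto\|\theta\|^{-2}$, Result 1 gives the following.

\begin{result}
Let $\kappa\neq0$ and $r=m_a/m_b$. The attainable family fractions and decay lengths of a pure Bino are exactly
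\begin{align}
B_i&=\Big|\sqrt P\,u_{ia}^*+\sqrt{1-P}\,e^{i\omega}u_{ib}^*\Big|^2\ ,\label{Bi}\\
\frac{L}{L_{\max}}&=\Big|P+r(1-P)\,e^{i(2\omega+\alpha)}\Big|\ ,\label{xi}
\end{align}
where $P$ and $\omega$ take all values for which the right side of \eqref{xi} is nonzero.
\end{result}

The region \eqref{Bi} is the one on which the three numbers $|U_{i0}|\sqrt{B_i}$ obey the triangle inequalities. It is familiar from the two-state seesaw \cite{Caputo}. Equation \eqref{xi} attaches a decay length to each of its points, and this has two consequences.

First, suppose the oscillation parameters and $|\kappa|$ are known. The measured $B_i$ fix the triangle $\sum_iU_{i0}\theta_i=0$ up to a reflection, which leaves at most two values of $(P,\omega)$. For each value with $0<P<1$, a measurement of $L$ fixes $\cos(2\omega+\alpha)$. {\it The Majorana phase is thus determined up to a fourfold ambiguity.}

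Second, the family fractions bound the decay length from both sides, even when $\alpha$ is unknown:
\begin{equation}
|P-r(1-P)|\leq L/L_{\max}\leq P+r(1-P)\ .
\end{equation}
For a normal hierarchy, $r=0.173$, $|u_{ea}|^2=0.30$ and $|u_{eb}|^2=0.022$. A Bino with no electron decays then has $P=0.068$, and hence $0.09\leq L/L_{\max}\leq0.23$. Conversely, $L\geq L_{\max}/2$ requires $P\geq0.395$ and therefore $B_e\geq0.05$. At $L=L_{\max}$ one has $B_e=0.30$.

\section{Bino LSP Decays with Off-Shell Bosons}

\subsection{Calculation of off-shell decay widths}

Let $M$ lie below $M_W$ by several boson widths, and well above the $b\bar b$ threshold. Higgs exchange is then negligible because of the small Yukawa couplings.

Consider a decay into two left-handed fermions, with momenta $p_1,p_2$, and an antifermion with momentum $p_3$. Set $x_1=(p_2+p_3)^2/M^2$ and $x_2=(p_1+p_3)^2/M^2$. The spin-summed $V-A$ matrix element is proportional to $(p_\chi\cdot p_3)(p_1\cdot p_2)$. This defines the normalized average
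\begin{equation}
\langle f\rangle=12\int_0^1\!dx_1\int_0^{1-x_1}\!dx_2\;(x_1+x_2)(1-x_1-x_2)\,f\ .
\end{equation}
With $a_V=M^2/M_V^2$, the squared propagators and their interference give
\begin{align}
I(a)&=\Big\langle\frac1{(1-ax_1)^2}\Big\rangle=\frac{2}{a^4}\Big[6a-3a^2-a^3+6(1-a)\ln(1-a)\Big]\ ,\\
J(a,a')&=\Big\langle\frac1{(1-ax_1)(1-a'x_2)}\Big\rangle\ .
\end{align}
Both functions equal one at zero argument and are increasing. A right-handed $f\bar f$ pair gives the same function $I$, since the integrated current tensor does not depend on chirality.

Measure rates in units of $\Gamma_0=G_F^2M^5/192\pi^3$. There are four contributions.
\begin{itemize}
\item Each of the nine $W^*$ channels has weight one.
\item The $Z^*$ channels have total weight $C=\sum_fN_c\big[(T_3-Q_fs_W^2)^2+Q_f^2s_W^4\big]=\frac{21}4-10s_W^2+\frac{40}3s_W^4=3.66$.
\item The $W^*$ and $Z^*$ diagrams interfere in $\ell^-\ell^+\nu$ with coefficient $2(-\frac12+s_W^2)$.
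\item Identical neutrinos add an interference term with coefficient $\frac14$.
\end{itemize}
Doubling to include the conjugate final states, we find
\begin{multline}
\frac{\Gamma}{\Gamma_0}=18\,I(a_W)\|\theta^W\|^2+\Big[2C\,I(a_Z)+\tfrac12J(a_Z,a_Z)\Big]\|\theta^Z\|^2\\
-2(1-2s_W^2)\,J(a_W,a_Z)\,{\rm Re}\,\theta^{W\dagger}\theta^Z\ .
\label{offshell}
\end{multline}
For $a_V\to0$ and $\theta^W=\theta^Z$, this is the known partonic width of a heavy Majorana neutrino \cite{Bondarenko}.

\subsection{Lifetime of a light Bino LSP}

For a pure Bino, write \eqref{offshell} as $\Gamma=\Gamma_0\,\mathcal N\,\|\theta\|^2$. The sharp bound is
\begin{equation}
L\leq L_{\max}=\frac{192\pi^3\,\hbar c}{|\kappa|\,m_aG_F^2M^4\,\mathcal N}\ .
\label{Loff}
\end{equation}
The Cauchy--Schwarz inequality gives $J(a_W,a_Z)\leq I(a_W)$. Hence
\begin{equation}
\mathcal N\geq16.92\,I(a_W)+7.31\,I(a_Z)+0.5\geq24.7\ .
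\label{Nlow}
\end{equation}
The resulting bounds are listed in Table \ref{tab2}. By Result 2(c), $\kappa$ approaches one in this regime when the Bino is much lighter than the soft masses and $\rho$ is not close to $\rho_\infty$. The bounds then contain no supersymmetric parameter other than $M$.

\begin{table}[t]
\centering
\begin{tabular}{c|ccc}
\hline
$M$ (GeV)&20&50&70\\ \hline
$|\kappa|L_{\max}$, NH (m)&240&5.0&0.91\\
$|\kappa|L_{\max}$, IH (m)&43&0.88&0.16\\ \hline
\end{tabular}
\caption{Upper bounds on the decay length of a light Bino, from \eqref{Loff} and the first inequality in \eqref{Nlow}.}
\label{tab2}
\end{table}

Prompt decays at masses as low as 50~GeV were found in \cite{DHO}. By \eqref{offshell}, such a decay needs $M\|\theta\|^2\gtrsim40$~eV. This quantity is the norm of the Bino's own contribution, $-m\theta\theta^T$, to $m_\nu$. A prompt 50~GeV Bino therefore requires a cancellation of about one part in $10^3$ in the neutrino mass matrix.

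The three-neutrino channel is open for every $M$. Its width is at least $2\Gamma_0\|\theta^Z\|^2$, so that at leading order
\begin{equation}
\tau\leq\frac{96\pi^3\hbar}{|\kappa|\,m_aG_F^2M^4}=\frac1{|\kappa|}\left(\frac{1~{\rm GeV}}{M}\right)^4\times
\begin{cases}1.7~{\rm s}&\text{NH}\\ 0.29~{\rm s}&\text{IH}\ .\end{cases}
\end{equation}
A lifetime longer than the age of the universe, $4.35\times10^{17}$~s, then requires
\begin{equation}
M<44\,|\kappa|^{-1/4}~{\rm keV}\quad\text{(NH)}\ ,\qquad M<29\,|\kappa|^{-1/4}~{\rm keV}\quad\text{(IH)}\ .
\end{equation}
The lightest Bino found in \cite{DHO} has a mass of 8~MeV. For $\kappa\simeq1$ it lives at most $4\times10^8$~s and cannot be the dark matter.

\subsection{Branching ratios of the light Bino}

The semileptonic channels are free of interference. Restricting $C$ to the five light quarks gives $C_q=\frac{15}4-7s_W^2+\frac{22}3s_W^4$. For a pure Bino, therefore,
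\begin{equation}
\frac{\Gamma(\nu q\bar q)}{\Gamma(\ell q\bar q')}=\frac{C_q\,I(a_Z)}{6\,I(a_W)}\leq\frac{C_q}{6}=0.42\ .
\end{equation}
The corresponding ratio for all squared $Z^*$ and $W^*$ diagrams is at most $C/9=0.41$. For $M\ll M_W$, about $49\%$ of the decays give a charged lepton and two quarks, and about $8\%$ are invisible.

This reverses the finding of \cite{DHO} that $Z^*$ decays are usually at least four times as frequent as $W^*$ decays. That finding was obtained numerically, and we have not located the origin of the difference. We note that the approximate on-shell widths of \cite{DHO} do stand in the ratio $W:Z=2:1$ at large mass. This corresponds to $\|\theta^W\|=\|\theta^Z\|$, as used here.

\subsection{Experimental outlook}

Nearly half of all light Bino decays contain a charged lepton and no neutrino. The mass, the decay length and the fractions $B_i$ can thus be measured in a single class of displaced vertices. Result 4 holds unchanged for this class, with $L_{\max}$ given by \eqref{Loff}.

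A decay length between the two rows of Table \ref{tab2}, after division by $|\kappa|$, would exclude the inverted hierarchy within this theory. A longer one would exclude the tree-level $B-L$ MSSM as the sole source of neutrino mass for that value of $\kappa$. These statements do not depend on how the Bino is produced.

\section{Conclusion}

We have determined analytically which tree-level Bino decays are compatible with the neutrino data in the $B-L$ MSSM. Although six heavy fermions enter the seesaw, their Dirac mass matrix has rank two. This leads to the sum rule \eqref{intro} and to the attained lower bound \eqref{Gmin} on the width of any neutralino LSP.

For a pure Bino, the decay length and family fractions depend on the supersymmetric spectrum only through the mass and the constant $\kappa$. This constant tends to one for a light Bino, and its modulus is at least $\sin^2\theta_W$ when $\det K>0$. We have thereby obtained the conditions under which a heavy Bino must decay promptly, the surface near which it need not, and an upper limit on the mass of a cosmologically stable Bino. The one-loop corrections to $m_\nu$ remain to be included. Their effect on the bounds is controlled by the single quantity $\delta$ of Section 3.3.

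\appendix

\section{The Seesaw Matrix}

Put $\Lambda=\lambda\cdot\nu$ and $E=\eta\cdot\nu$. At the stationary point of \eqref{Q1} with respect to $\psi$, one has $2Q=-(\Lambda,E)K(\Lambda,E)^T$. The equations for $N$ and the Higgsinos give
\begin{equation}
y=-E\ ,\qquad \tilde H_u=\frac{v_d}{\mu}z\ ,\qquad \tilde H_d=-\frac{v_u}{\mu}z\ .
\label{A1}
\end{equation}
Let $x=g_R\tilde W_R/2$, so that $g_2\tilde W^0/2=z+x$ and $g_{BL}\tilde B'/2=x-E$. Then
\begin{equation}
2Q=k(z+x)^2+p(x-E)^2+qx^2-\sigma z^2+2(z+E)\Lambda-2\rho E^2\ .
\end{equation}
This is stationary at $x=(pE-kz)/S$ and
\begin{equation}
z=\zeta\cdot\nu\ ,\qquad \zeta=-\frac{S\lambda+kp\,\eta}{D}\ .
\label{zeta}
\end{equation}
Substituting back,
\begin{equation}
-2Q=\frac{(S\Lambda+kpE)^2}{SD}-2\Lambda E+\Big(2\rho-\frac{p(k+q)}S\Big)E^2\ .
\end{equation}
Using $D=kp-Y$ and $(p+q)(k+q)-kp=qS$, this is the matrix in \eqref{K}. Its determinant follows from
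\begin{equation}
S\big[p\sigma(k+q)-kpq\big]-Y^2=(kp-Y)(Y-pq)=D\big[\sigma S-q(k+p)\big]\ .
\end{equation}

\section{Neutralino Decay Vertices}

Let $\hat\nu$ denote the light neutrino fields in the family basis. To first order,
\begin{equation}
\nu=\hat\nu+\theta^*\chi+\dots\ ,\qquad \psi=n\chi+F\hat\nu+\dots\ ,\qquad F=-\cM^{-1}TX^T\ .
\end{equation}
Write $n_d,n_u,n_W$ for the Higgsino and Wino components of $n$. By \eqref{A1} and \eqref{zeta}, the Higgsino rows of $F$ are $f_d=-v_u\zeta/\mu$ and $f_u=v_d\zeta/\mu$.

\paragraph{1. The $Z^0$ vertex.} The neutral current is $\frac{g_2}{2c_W}(\nu^\dagger\bar\sigma\nu+\tilde H_d^\dagger\bar\sigma\tilde H_d-\tilde H_u^\dagger\bar\sigma\tilde H_u)$. It contains $\frac{g_2}{2c_W}\chi^\dagger\bar\sigma\,\theta^Z\!\cdot\hat\nu$, where
\begin{equation}
\theta^Z=\theta+n_df_d-n_uf_u=\theta-\frac{v_un_d+v_dn_u}{\mu}\,\zeta\ .
\label{tZ}
\end{equation}

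\paragraph{2. The $W^\pm$ vertex.} After the rotation of Section 2, the charged mass terms are
\begin{equation}
M_2\tilde W^+\tilde W^-+\mu\tilde H_u^+\tilde H_d^-+\frac{g_2}{\sqrt2}\Big(v_u\tilde W^-\tilde H_u^++v_d\tilde H_d^-\tilde W^++\lambda\cdot e\,\tilde W^+\Big)\ .
\end{equation}
Let $D_C=2M_2\mu-g_2^2v_uv_d$. The light charged leptons appear in the heavy fields as $\tilde W^-=-\sqrt2g_2\mu\,\lambda\cdot e/D_C$ and $\tilde H_d^-=g_2^2v_u\,\lambda\cdot e/D_C$. The relevant part of the charged current is $\frac{g_2}{\sqrt2}(\nu^\dagger\bar\sigma e+\tilde H_d^{\dagger}\bar\sigma\tilde H_d^-+\sqrt2\,\tilde W^{0\dagger}\bar\sigma\tilde W^-)$. It contains $\frac{g_2}{\sqrt2}\chi^\dagger\bar\sigma\,\theta^W\!\cdot e$, where
\begin{equation}
\theta^W=\theta+\frac{g_2\,(g_2v_un_d-2\mu n_W)}{D_C}\,\lambda\ .
\label{tW}
\end{equation}

\paragraph{3. The $h^0$ vertex.} When the other scalars are heavy, $h^0$ belongs to the same doublet as the Goldstone bosons. It enters by multiplying $v_u$, $v_d$ {\it and} $v_{L_i}$ by $1+h^0/v$. In the full $9\times9$ mass matrix $\cM_9$, these VEVs appear linearly in the entries joining a doublet fermion to a non-doublet fermion, and nowhere else.

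Let $\Pi$ project onto the doublet fermions. The Yukawa matrix of $h^0$ is then
\begin{equation}
\frac1v\big(\Pi\cM_9+\cM_9\Pi-2\,\Pi\cM_9\Pi\big)\ .
\end{equation}
Evaluate this between $\chi$ and a light neutrino. The first term vanishes to this order. The second gives $m(\theta+n_df_d+n_uf_u)/v$, and the third gives $2\mu(n_uf_d+n_df_u)/v$. The vertex is therefore $-(m/v)\,h^0\chi\,\theta^h\!\cdot\hat\nu$, where
\begin{equation}
\theta^h=\theta+\left[\frac{v_dn_u-v_un_d}{\mu}+\frac{2(v_dn_d-v_un_u)}{m}\right]\zeta\ .
\label{th}
\end{equation}

\paragraph{4. The pure Bino limit.} Each $\theta^V$ is a real linear combination of $\lambda$ and $\eta$, and this defines $t_V$. The Higgsino rows of $\cM n=mn$ give
\begin{equation}
n_d=-\frac{\mu v_u+mv_d}{\mu^2-m^2}\,z(n)\ ,\qquad n_u=\frac{\mu v_d+mv_u}{\mu^2-m^2}\,z(n)\ .
\end{equation}
The Wino row gives $(M_2-m)n_W=-\frac12g_2(v_dn_d-v_un_u)$. For a Bino that is not nearly degenerate with the Wino or the Higgsinos, it follows that $n_{u,d}=O(v)$ and $n_W=O(v^2)$. Hence $t_V=t+O(v^2)$ for all three bosons. For $V=W,Z$ this estimate is uniform as $m\to0$, because $m\zeta$ stays bounded at fixed $X$.

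\end{document}
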